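\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\load}{load}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Linf}{\mathcal{L}_\infty}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Trivial twisted sums and the stability of vector measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a Banach space $X$ with an unconditional basis which is not an $\Lone$-space, although $\Ext(X,L_1(\mu))=0$ for every measure $\mu$. Its dual $Y$ is not an $\Linf$-space, although $\Ext(Z,Y)=0$ for every $\Linf$-space $Z$. It follows that the Kalton--Roberts theorem on nearly additive set functions holds for $Y$-valued functions while $Y^{**}$ is not injective. This gives negative answers to questions of Kochanek.
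\end{abstract}

\maketitle

\section{Introduction}

This paper is about a test problem in the exact category of Banach spaces. One would like to recognize the spaces having a homological property by computing $\Ext$ against a single classical space, much as Whitehead proposed to recognize free abelian groups by computing $\Ext(-,\mathbb{Z})$. We show that the two most natural tests, $\Ext(-,\ell_1)$ and $\Ext(c_0,-)$, do not do the job.

To see where the problem comes from, let $\class{A}$ be an algebra of sets and $Y$ a Banach space. A function $\nu\colon\class{A}\to Y$ is \emph{$1$-additive} if $\nu(\emptyset)=0$ and
\[
\|\nu(A\cup B)-\nu(A)-\nu(B)\|\le 1\qquad\text{whenever } A\cap B=\emptyset .
\]
Kalton and Roberts~\cite{KR} proved that every real $1$-additive function is within uniform distance $45$ of a finitely additive one. Following Kochanek~\cite{Koc}, we say that $Y$ has the \emph{SVM property} (stability of vector measures) if the same is true for $Y$-valued functions, with a constant depending only on $Y$. The \emph{$\omega_1$-SVM property} asks this only for countable algebras. Working one coordinate at a time shows that each $\ell_\infty(\Gamma)$, and hence each injective space, has the SVM property. The problem is whether there is any other reason for it to hold. The list of problems in~\cite{Koc} includes the following two.
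\begin{itemize}
\item Does the SVM property of $Y$ imply that $Y^{**}$ is injective?
\item Must a space with the $\omega_1$-SVM property be an $\Linf$-space?
\end{itemize}
They are posed there as weaker forms of the question whether stability implies injectivity.

For spaces complemented in their biduals, Kochanek ties stability to the vanishing of $\Ext(c_0,Y)$~\cite[Theorem~8.2]{Koc}. So the problem is homological, and it has a predual form. The lifting principle of Lindenstrauss~\cite{Lin,KP} says that $\Ext(X,U)=0$ if $X$ is an $\Lone$-space and $U$ is complemented in its bidual. When all such $U$ are allowed, this characterizes the $\Lone$-spaces; see~\cite{CCG}. Is the single space $U=\ell_1$ enough? The known results pointed toward a positive answer. Cabello S\'anchez and Castillo~\cite{CC} showed that $\Ext(c_0,Y)\neq0$ for every infinite dimensional space $Y$ of cotype $2$ which is complemented in its bidual, and Kochanek showed that many classical spaces fail to be stable. Our main result is that all of these questions have a negative answer.

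\begin{theorem}\label{them-main}
There is a real Banach space $X$ with a $1$-unconditional basis such that $X$ and $Y=X^*$ have the following properties.
\begin{enumerate}
\item $X$ is not an $\Lone$-space. So $Y$ is not an $\Linf$-space and $Y^{**}$ is not injective.
\item $\Ext(Z,Y)=0$ for every $\Linf$-space $Z$. In particular $\Ext(c_0,Y)=0$.
\item $\Ext(X,\ell_1)=0$, and $\Ext(X,L_1(\mu))=0$ for every measure $\mu$.
\item $Y$ has the SVM property.
\end{enumerate}
\end{theorem}

Everything rests on a finite dimensional statement, Theorem~\ref{them-linearization}. Suppose that a bounded map from a cube $[-1,1]^S$ into a sequence space fails to be linear only by a uniformly small term together with a term controlled by a compact family of finite sets. Then it is close to a linear map in the same sense, for a larger compact family. The point is that the new family does not depend on the dimension of the cube. One may think of this as a dimension free form of Sobczyk's theorem~\cite{Sob}. Sections~\ref{sec-localizing} and~\ref{sec-linearization} contain the proof. In Section~\ref{sec-space} we iterate the theorem to get a sequence of compact families, and we build the norm of $X$ from them. The applications are in Section~\ref{sec-applications}.

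Several ingredients have a history. Norms built from compact families go back to Schreier, to Tsirelson~\cite{Tsi}, and to Alspach and Argyros~\cite{AA}. Our Lemma~\ref{lemma-weights} is a version of the repeated averages of Argyros, Mercourakis and Tsarpalias~\cite{AMT}, and Corollary~\ref{cor-ptak} is Pt\'ak's lemma~\cite{Ptak}. The unit ball of $Y$ is an intersection of sets of the kind used in the interpolation scheme of~\cite{DFJP}. We include proofs of what we need from these sources.

\section{Preliminaries: twisted sums and compact families}\label{sec-preliminaries}

All spaces are real, and $\N=\{1,2,\dots\}$. Intervals such as $(m,m']$ are intervals of integers when they serve as sets of coordinates. We write $c_{00}$ for the finitely supported sequences, $(e_n)$ for the unit vectors, and $\pair{a}{y}=\sum_n a_ny_n$. For a finite set $S$ we put $Q_S=[-1,1]^S$. The norm of a linear functional on $\R^S$ always means its $\ell_1$-norm, that is, its supremum on $Q_S$.

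\subsection{The exact category of Banach spaces}

Banach spaces and bounded operators form an exact category, in which the short exact sequences $0\to Y\to E\to Z\to0$ are the algebraically exact ones~\cite{Buh}. The middle term is called a \emph{twisted sum}, and $\Ext(Z,Y)=0$ means that all such sequences split. After renorming $E$ and $Z$ we may regard $Y$ as a subspace and $Z$ as the quotient.

A space $Z$ is an \emph{$\class{L}_{p,\lambda}$-space} if every finite dimensional subspace is contained in one which is $\lambda$-isomorphic to some $\ell_p^n$. It is an \emph{$\class{L}_p$-space} if this holds for some $\lambda$. We will use the following published results.
\begin{enumerate}
\item[(A)] $X$ is an $\Lone$-space if and only if $X^*$ is an $\Linf$-space, and $Y$ is an $\Linf$-space if and only if $Y^{**}$ is injective~\cite{LR}.
\item[(B)] A normalized unconditional basis of an $\Lone$-space is equivalent to the unit vector basis of $\ell_1$~\cite{LP}.
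\item[(C)] For every $1$-additive $f\colon\class{A}\to\R$ there is a finitely additive $\mu\colon\class{A}\to\R$ with $|f(A)-\mu(A)|\le45$ for all $A\in\class{A}$~\cite{KR}.
\end{enumerate}

\subsection{Compact families}

A \emph{compact family} is a nonempty collection $\class{F}$ of finite subsets of $\N$, closed under taking subsets, such that no infinite set has all of its finite subsets in $\class{F}$. The last condition says that $\class{F}$ is closed in $\{0,1\}^{\N}$. Such a family defines a seminorm
\[
\|a\|_{\class{F}}=\sup_{G\in\class{F}}\sum_{n\in G}|a_n| \qquad (a\in c_{00}).
\]
We write $\class{F}^{[p]}$ for the family of unions of $p$ members of $\class{F}$. It is a continuous image of $\class{F}^p$, so it is compact. A finite union of compact families is compact too.

\begin{lemma}\label{lemma-diagonal}
Let $\class{C}$ be a compact family and $T_0\le T_1\le\cdots$ positive integers. Then
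\[
\class{D}=\{\emptyset\}\cup\{G\neq\emptyset : G\in\class{C}^{[T_t]}\text{ for some }t<\min G\}
\]
is a compact family.
\end{lemma}

\begin{proof}
It is clearly closed under subsets. If all finite subsets of an infinite set $I$ were in $\class{D}$, then all initial segments of $I$ would be in the compact family $\class{C}^{[T_{\min I}]}$. This is impossible.
\end{proof}

We will need to distribute a unit of mass along a sequence of intervals, fixing the weight of each interval before its right endpoint is known.

\begin{definition}\label{def-rule}
A \emph{weight rule} is a function $\tau$ from finite, possibly empty, increasing sequences in $\N$ to $[0,1]$ with the following property. For each infinite sequence $m_1<m_2<\cdots$ there is an $r$ such that the numbers $\tau_i=\tau(m_1,\dots,m_{i-1})$ are positive exactly for $i\le r$, and $\tau_1+\dots+\tau_r=1$. We call $r$ the \emph{length} of the sequence, and we always put $m_0=0$.
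\end{definition}

\begin{lemma}\label{lemma-weights}
For each compact family $\class{F}$ and each $\eta>0$ there is a weight rule such that, for every sequence $m_1<m_2<\cdots$ and every $G\in\class{F}$,
\[
\sum\{\tau_i : G\cap(m_{i-1},m_i]\neq\emptyset\}\le\eta .
\]
\end{lemma}

\begin{proof}
Ordered by end extension, $\class{F}$ is a well founded tree. We use induction on the rank of its root $\emptyset$. If $\class{F}=\{\emptyset\}$, take $\tau_1=1$. Otherwise, for $m\ge0$ put
\[
\class{F}_m=\{\emptyset\}\cup\{G\setminus[1,m] : G\in\class{F},\ G\cap[1,m]\ne\emptyset\}.
\]
This is a compact family. Its rank is at most the maximum of $0$ and the ranks in $\class{F}$ of the finitely many nodes $\{n\}$ with $n\le m$. So it has smaller rank than $\class{F}$.

Choose an integer $k\ge2/\eta$ and distribute the mass in $k$ consecutive stages. If the earlier stages have used the indices up to $i$, apply the rule for $\class{F}_{m_i}$ and $\eta/2$ to the sequence $m_{i+1}<m_{i+2}<\cdots$, and divide its weights by $k$. The stage ends when these weights add up to $1/k$. After $k$ stages all weights are zero.

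Let $G\in\class{F}$. The first stage having an interval which meets $G$ contributes at most $1/k$ to the sum. If a later stage begins after the index $i$, then $G\setminus[1,m_i]\in\class{F}_{m_i}$, so that stage contributes at most $\eta/(2k)$. The total is at most $\eta$.
\end{proof}

\begin{corollary}\label{cor-ptak}
Let $\class{F}$ be a compact family and $\eta>0$. Every infinite subset of $\N$ supports a vector $u\in c_{00}$ with $u\ge0$, $\|u\|_1=1$ and $\|u\|_{\class{F}}\le\eta$. Consequently, the finite sets which support no such vector form a compact family $\class{C}(\class{F},\eta)$.
\end{corollary}

\begin{proof}
List the infinite set as $m_1<m_2<\cdots$ and take $u=\sum_i\tau_ie_{m_i}$.
\end{proof}

A weight rule also lets us glue compact families together.

\begin{lemma}\label{lemma-gluing}
Let $\tau$ be a weight rule. Suppose a compact family $\class{G}_s$ is given for each finite sequence $s$ with $\tau(s)>0$. Let $\class{H}$ consist of all subsets of the sets
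\[
\{m_1,\dots,m_r\}\cup G_1\cup\dots\cup G_r ,
\]
where $m_1<m_2<\cdots$ has length $r$, $G_i\subseteq(m_{i-1},m_i)$, and $G_i\in\class{G}_{(m_1,\dots,m_{i-1})}$. Then $\class{H}$ is a compact family.
\end{lemma}

\begin{proof}
Suppose $I$ is infinite and $I\cap[1,k]\in\class{H}$ for all $k$, as witnessed by $(m_i^k)_i$ and $(G_i^k)_i$. Passing to a subsequence of the $k$'s, we may assume that for each $i$ the number $m_i^k$ is eventually a constant $m_i$ or tends to infinity.

If all are eventually constant, let $r$ be the length of $(m_i)$. Then $(m_i^k)_i$ has length $r$ for large $k$, and so $I\subseteq[1,m_r]$, a contradiction. Otherwise let $i$ be least with $m_i^k\to\infty$, and put $s=(m_1,\dots,m_{i-1})$. If $\tau(s)=0$, then $I\subseteq[1,m_{i-1}]$, again a contradiction. If $\tau(s)>0$, then every finite subset of $I\cap(m_{i-1},\infty)$ lies in $G_i^k$ for large $k$. This contradicts the compactness of $\class{G}_s$.
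\end{proof}

\section{Almost linear maps and localized chains}\label{sec-localizing}

Throughout this section and the next we fix a compact family $\class{F}$ and constants $0<\eps<1$ and $K\ge1$, and we put
\[
e(a)=\eps\|a\|_1+K\|a\|_{\class{F}} .
\]
We identify $\R^N$ with the sequences supported in $[1,N]$.

\begin{definition}\label{def-almost linear}
Let $S$ be a finite set and $N\in\N$. A map $\varphi\colon Q_S\to[-1,1]^N$ is \emph{$(\eps,K,\class{F})$-linear} if for each $a\in\R^N$ there is a linear functional $\lambda_a$ on $\R^S$ with
\begin{equation}\label{eq-lambda}
|\pair{a}{\varphi(x)}-\lambda_a(x)|\le e(a)\qquad(x\in Q_S).
\end{equation}
\end{definition}

We fix such functionals with $\|\lambda_a\|\le2\|a\|_1$. This bound is automatic if $e(a)\le\|a\|_1$, and otherwise we can take $\lambda_a=0$.

By duality, approximating $\varphi$ by a linear map amounts to estimating it on certain formal sums. We set up some language for these.

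\begin{definition}\label{def-chain}
A \emph{chain} $c$ is a finite list of pairs $(a,x)\in\R^N\times Q_S$. With all sums taken over the list, we write
\begin{align*}
\pair{c}{\varphi}&=\sum\pair{a}{\varphi(x)}, &
|c|&=\sum\|a\|_1, &
|c|_{\class{G}}&=\sum\|a\|_{\class{G}},\\
\partial_nc&=\sum a_nx\in\R^S, &
|\partial c|&=\sum_{n}\|\partial_nc\|_\infty, &
\load(c)&=\max_{s\in S}\sum\|a\|_1|x(s)| .
\end{align*}
We also put $e(c)=\eps|c|+K|c|_{\class{F}}$. The \emph{support} of $c$ is the union of the supports of its vectors $a$. The sum of two chains is their concatenation.
\end{definition}

Note that $|\partial c|\le|c|$. A chain of small load is one whose points, on average, take up very little room at each $s\in S$. The next proposition replaces any chain by a chain of small load. The cost is measured by a compact family which does not depend on $S$.

\begin{proposition}\label{prop-localization}
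For each $0<\delta<1$ there is a compact family $\class{G}=\class{G}(\class{F},\delta)$ with the following property. Let $\varphi\colon Q_S\to[-1,1]^N$ be $(\eps,K,\class{F})$-linear, let $c$ be a chain with $|c|\le1$, and put $\xi=\delta+|c|_{\class{G}}$. Then there is a chain $c'$, with support contained in that of $c$, such that
\begin{enumerate}
\item $|c'|\le4|c|$ and $\load(c')\le2\delta$,
\item $|c'|_{\class{F}}\le2\xi$,
\item $|\partial c'|\le2|\partial c|+6\xi$,
\item $\pair{c}{\varphi}\le\pair{c'}{\varphi}+2|\partial c|+7\eps|c|+10K\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first define $\class{G}$. Put $p=\lfloor\delta^{-2}\rfloor+1$ and
\[
R_m=\sum_{t=0}^m\ \prod_{n=1}^t\bigl(1+2^{n+1}/\delta\bigr).
\]
Choose integers $T_0\le T_1\le\cdots$ so that, for each $d\le R_m$, the unit ball of $\ell_1^d$ can be partitioned into at most $T_m$ cells of diameter at most $\delta$. Let $\class{C}=\class{C}(\class{F},\delta)$ be the family of Corollary~\ref{cor-ptak}, and let $\class{D}$ be obtained from $\class{C}$ and $(T_m)$ as in Lemma~\ref{lemma-diagonal}. Set
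\[
\class{G}=\class{F}^{[p]}\cup\class{D}^{[p]}\cup\{G : G\text{ has at most $p$ elements}\}.
\]

\emph{Step 1: Cutting into blocks.} We view $c$ as a random pair $(\bar a,x)$ on a finite probability space. Each pair $(a,x)$ of $c$ with $a\ne0$ gives the outcome $(a/\|a\|_1,x)$, with probability $\|a\|_1$, and any remaining probability goes to $(0,0)$. Then $\|\bar a\|_1\le1$, and the sums in Definition~\ref{def-chain} become expectations.

From now on let $a$ be the random vector obtained by rounding each $\bar a_n$ toward zero to a multiple of $\delta2^{-n}$. So $\|\bar a-a\|_1\le\delta$. For $0\le t\le N+1$, let $\class{B}_t$ be the algebra of events generated by $a_1,\dots,a_t$, and let $x_t=\E[x\mid\class{B}_t]\in Q_S$.

Define stopping times as follows. Put $t_0=0$. Let $t_{k+1}$ be the least $t\in(t_k,N]$ with $\sum_{t_k<n\le t}|a_n|\ge\delta^2$, and let $t_{k+1}=N+1$ if there is no such $t$. Then $t_p=N+1$. For $0\le k<p$ put
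\[
b^k=a\one_{(t_k,t_{k+1})},\qquad z_k=x_{t_k},\qquad d_k=x_{t_{k+1}}-x_{t_k}\in2Q_S .
\]
The block $b^k$ is $\class{B}_{t_{k+1}}$-measurable and $\|b^k\|_1\le\delta^2$. The blocks have disjoint supports, and together they omit at most $p$ coordinates of $a$. Therefore
\begin{equation}\label{eq-blocks}
\E\Bigl\|\bar a-\sum_kb^k\Bigr\|_1\le\xi
\qquad\text{and}\qquad
\E\sum_k\|b^k\|_{\class{F}}\le|c|_{\class{G}} .
\end{equation}
The $d_k(s)$ are the differences of a martingale bounded by $1$, so $\E\sum_kd_k(s)^2\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-load}
\E\sum_k\|b^k\|_1|d_k(s)|\le\Bigl(\E\sum_k\|b^k\|_1^2\Bigr)^{1/2}\le\delta\qquad(s\in S).
\end{equation}

Let $c^1$ be the chain having, for each $k$ and each outcome $\omega$, the pair $(2\mathbb{P}(\omega)b^k(\omega),\,d_k(\omega)/2)$. Measurability of $b^k$ gives
\[
\E\lambda_{b^k}(x)=\E\lambda_{b^k}(z_k)+2\,\E\lambda_{b^k}(d_k/2).
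\]
Applying \eqref{eq-lambda} at the three points $x$, $z_k$ and $d_k/2$, and using \eqref{eq-blocks}, we get
\begin{equation}\label{eq-split}
\pair{c}{\varphi}\le\E\sum_k\pair{b^k}{\varphi(z_k)}+\pair{c^1}{\varphi}+4\bigl(\eps|c|+K|c|_{\class{G}}\bigr)+\xi .
\end{equation}
Now put
\[
w_n=\E\sum_k|b^k_n|,\qquad P_n=\E\sum_kb^k_nz_k,\qquad D_n=\E\sum_kb^k_nd_k=\partial_nc^1 .
\]
We discard the coordinates with $w_n=0$. By measurability again, $P_n+D_n=\E\sum_kb^k_nx$. So \eqref{eq-blocks} gives
\begin{equation}\label{eq-boundary}
\sum_n\|P_n+D_n\|_\infty\le|\partial c|+\xi .
\end{equation}

\emph{Step 2: Clustering the coordinates.} It remains to deal with the first term on the right of \eqref{eq-split}. For $0\le m\le N$, let $\Pi_m$ be the set of pairs $\pi=(t,A)$ with $t\le m$ and $A$ an atom of $\class{B}_t$. It has at most $R_m$ elements. Let $z(\pi)\in Q_S$ be the value of $x_t$ on $A$, and define $\alpha_n\in\ell_1(\Pi_N)$ by
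\[
\alpha_n(t,A)=w_n^{-1}\,\E\sum_kb^k_n\one_{\{t_k=t\}}\one_A .
\]
Then $\|\alpha_n\|_1\le1$, and
\begin{equation}\label{eq-alpha}
\E\sum_k\pair{b^k}{\varphi(z_k)}=\sum_{n,\pi}w_n\alpha_n(\pi)\varphi_n(z(\pi)),
\qquad P_n=w_n\sum_\pi\alpha_n(\pi)z(\pi).
\end{equation}

We decompose $w$ by descending induction on $m=N,\dots,0$, starting from $r^{N+1}=w$. Partition the unit ball of $\ell_1(\Pi_m)$ into at most $T_m$ cells of diameter at most $\delta$. We index the cells, over all $m$, by a letter $\iota$, and write $m(\iota)$ for the corresponding $m$. For a cell $\iota$ with $m(\iota)=m$, choose a point $\beta_\iota$ in it, extended by zero to $\Pi_N$. Let $I_\iota$ be the set of those $n$ for which the restriction of $\alpha_n$ to $\Pi_m$ lies in the cell. Among the vectors $u$ with
\[
0\le u\le r^{m+1}\one_{I_\iota}\qquad\text{and}\qquad\|u\|_{\class{F}}\le\delta\|u\|_1 ,
\]
choose one, $u_\iota$, with $\|u_\iota\|_1$ maximal. Then put $r^m=r^{m+1}-\sum_{m(\iota)=m}u_\iota$.

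The support of $r^m\one_{I_\iota}$ belongs to $\class{C}$. For otherwise it would support a vector as in Corollary~\ref{cor-ptak}, and we could add a small multiple of that vector to $u_\iota$. So the support $U_m$ of $r^m$ belongs to $\class{C}^{[T_m]}$. We have $w=r^0+\sum_\iota u_\iota$, and more generally $r^t=r^0+\sum_{m(\iota)<t}u_\iota$.

We claim that
\begin{equation}\label{eq-Delta}
\Delta:=\|r^0\|_1+\sum_{\iota,n}u_\iota(n)\|\alpha_n-\beta_\iota\|_1\le\xi .
\end{equation}
Indeed, for $n\in I_\iota$ we have
\[
\|\alpha_n-\beta_\iota\|_1\le\delta+w_n^{-1}\,\E\sum_k|b^k_n|\one_{\{t_k>m(\iota)\}} .
\]
Since $\|w\|_1\le1$ and $r^t\le w\one_{U_t}$, it follows that
\[
\Delta\le\delta+\sum_nw_n^{-1}\,\E\sum_k|b^k_n|\,r^{t_k}(n)\le\delta+\E\sum_k\|b^k\one_{U_{t_k}}\|_1 ,
\]
where we omit the blocks with $t_k=N+1$, which are zero. The block $b^k$ is supported to the right of $t_k$, and $U_{t_k}\cap(t_k,\infty)\in\class{D}$. So the last expectation is at most $|c|_{\class{G}}$. This proves \eqref{eq-Delta}.

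\emph{Step 3: The new chain.} Discard the indices with $u_\iota=0$, and put
\[
z_\iota=\sum_\pi\beta_\iota(\pi)z(\pi)\in Q_S,
\qquad
y_\iota=-\frac1{\|u_\iota\|_1}\sum_nu_\iota(n)\frac{D_n}{w_n}\in2Q_S .
\]
By \eqref{eq-alpha} we have $\|z_\iota-P_n/w_n\|_\infty\le\|\alpha_n-\beta_\iota\|_1$. So \eqref{eq-boundary} and \eqref{eq-Delta} give
\begin{equation}\label{eq-gamma}
\sum_\iota\|u_\iota\|_1\|z_\iota-y_\iota\|_\infty\le\gamma:=\sum_{\iota,n}u_\iota(n)\Bigl\|z_\iota+\frac{D_n}{w_n}\Bigr\|_\infty\le|\partial c|+2\xi .
\end{equation}
Let $c^2$ be the chain of the pairs $(2u_\iota,y_\iota/2)$, and put $c'=c^1+c^2$. Its support is contained in that of $c$. We check the four properties.

Each of $|c^1|$ and $|c^2|$ is at most $2|c|$. By \eqref{eq-load} we have $\load(c^1)\le\delta$. The same estimate gives $\load(c^2)\le\delta$, because
\[
\sum_\iota\|u_\iota\|_1|y_\iota(s)|\le\sum_n|D_n(s)|\le\E\sum_k\|b^k\|_1|d_k(s)| .
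\]
This proves (1). Statement (2) follows from \eqref{eq-blocks} and $\sum_\iota\|u_\iota\|_{\class{F}}\le\delta$.

For (3), write
\[
\partial_nc'=\sum_\iota u_\iota(n)\Bigl(\frac{D_n}{w_n}+z_\iota\Bigr)+\sum_\iota u_\iota(n)(y_\iota-z_\iota)+r^0(n)\frac{D_n}{w_n}.
\]
Since $\|D_n\|_\infty\le2w_n$, this gives $|\partial c'|\le2\gamma+2\Delta\le2|\partial c|+6\xi$.

Finally we prove (4). Using \eqref{eq-alpha}, the bound $|\varphi_n|\le1$, and then \eqref{eq-lambda} and \eqref{eq-gamma}, we find
\begin{align*}
\E\sum_k\pair{b^k}{\varphi(z_k)}
&\le\Delta+\sum_{\iota,\pi}\beta_\iota(\pi)\pair{u_\iota}{\varphi(z(\pi))}\\
&\le\Delta+\sum_\iota\bigl(\lambda_{u_\iota}(z_\iota)+e(u_\iota)\bigr)\\
&\le\Delta+2\gamma+\sum_\iota\bigl(2\lambda_{u_\iota}(y_\iota/2)+e(u_\iota)\bigr)\\
&\le\Delta+2\gamma+\pair{c^2}{\varphi}+3\sum_\iota e(u_\iota).
\end{align*}
Here $\sum_\iota e(u_\iota)\le\eps|c|+K\delta$ and $\Delta+2\gamma\le2|\partial c|+5\xi$. Substituting into \eqref{eq-split} gives (4).
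\end{proof}

\section{Linearization up to a compact family}\label{sec-linearization}

Points of a cube which take up little room can be laid on top of one another without leaving the cube. We now use this to merge many localized chains into a single random pair, to which \eqref{eq-lambda} can be applied once.

\begin{lemma}\label{lemma-merging}
Let $\varphi\colon Q_S\to[-1,1]^N$ be $(\eps,K,\class{F})$-linear and put $\eta=\eps/K$. Let $J_1,\dots,J_r$ be disjoint subsets of $\N$, and let $\tau_1,\dots,\tau_r$ be positive numbers with sum $1$ such that
\[
\sum\{\tau_i : G\cap J_i\ne\emptyset\}\le\eta\qquad(G\in\class{F}).
\]
For each $i$ let $c_i'$ be a chain supported in $J_i$ with $|c_i'|\le4\tau_i$ and $\load(c_i')\le2\eta\tau_i^2$. Then
\[
\sum_i\pair{c_i'}{\varphi}\le20\eps+2\sum_ie(c_i')+\sum_i|\partial c_i'| .
\]
\end{lemma}

\begin{proof}
We first remove the boundaries. Let $c_i''$ be the chain having, for each $n$ with $\partial_nc_i'\ne0$, the pair
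\[
\bigl(\|\partial_nc_i'\|_\infty\,e_n,\ -\partial_nc_i'/\|\partial_nc_i'\|_\infty\bigr).
\]
Then $|c_i''|=|\partial c_i'|\le|c_i'|$ and $\load(c_i'')\le\load(c_i')$. So the chain $c_i^*=c_i'+c_i''$ satisfies
\[
\partial_nc_i^*=0\text{ for all }n,\qquad|c_i^*|\le8\tau_i,\qquad\load(c_i^*)\le4\eta\tau_i^2 .
\]

Independently for each $i$, make the following random choice. With probability $|a_n|/(8\tau_i)$, select the pair $(a,x)$ of $c_i^*$ together with the coordinate $n$, and set $v_i=x$, $n_i=n$ and $h_i=\operatorname{sign}(a_n)$. With the remaining probability set $v_i=0$, $n_i=*$ and $h_i=1$. Let $\sigma_1,\dots,\sigma_r$ be uniform random signs, independent of each other and of these choices. With operations on $\R^S$ taken pointwise, define
\[
M_i=\prod_{j<i}(1-|v_j|),\qquad
v=\sum_i\sigma_iv_iM_i,\qquad
g=\sum_{n_i\ne*}8\tau_i\sigma_ih_ie_{n_i}.
\]
We have $|v|\le1-\prod_j(1-|v_j|)$, so $v\in Q_S$. Also $\|g\|_1\le8$ and $\|g\|_{\class{F}}\le8\eta$, so $e(g)\le16\eps$. We estimate $\E\pair{g}{\varphi(v)}$ in two ways.

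For the upper bound, condition on all the $n_i$ and all the products $\sigma_ih_i$. This determines $g$, and the choices for different $i$ remain independent. Since $\sigma_ih_i$ is independent of the $i$th selection, the conditional mean of $\sigma_iv_i=(\sigma_ih_i)h_iv_i$ is a multiple of $\partial_{n_i}c_i^*$ when $n_i\neq*$. So it is always zero. As $M_i$ depends only on the choices with $j<i$, the conditional mean of $v$ is zero. Therefore $\E\lambda_g(v)=0$, and \eqref{eq-lambda} gives
\begin{equation}\label{eq-upper}
\E\pair{g}{\varphi(v)}\le16\eps .
\end{equation}

For the lower bound, let $v^{i,x}$ denote the random point $v$ with $v_i$ replaced by $x$. Note that $v$ depends on the $i$th selection only through $v_i$. Summing over the coordinate $n_i$ first, we get
\begin{equation}\label{eq-expand}
\E\pair{g}{\varphi(v)}=\sum_i\ \sum_{(a,x)\in c_i^*}\E\bigl[\sigma_i\pair{a}{\varphi(v^{i,x})}\bigr].
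\end{equation}
The pairs of $c_i''$ contribute at least $-|c_i''|=-|\partial c_i'|$. So let $(a,x)$ be a pair of $c_i'$. The point $v^{i,x}$ is $\sigma_ixM_i$ plus a term which does not involve $\sigma_i$. Hence
\[
\E\bigl[\sigma_i\lambda_a(v^{i,x})\bigr]=\E\lambda_a(xM_i).
\]
For each $s\in S$ we have
\[
0\le\E\bigl(1-M_i(s)\bigr)\le\sum_j\E|v_j(s)|\le\sum_j\frac{\load(c_j^*)}{8\tau_j}\le\frac\eta2 .
\]
Since $\|\lambda_a\|\le2\|a\|_1$, it follows that $\E\lambda_a(xM_i)\ge\lambda_a(x)-\eta\|a\|_1$. Applying \eqref{eq-lambda} at $v^{i,x}$ and at $x$, we see that the pair $(a,x)$ contributes to \eqref{eq-expand} at least
\[
\pair{a}{\varphi(x)}-2e(a)-\eta\|a\|_1 .
\]
Now sum over the pairs, use $\eta\sum_i|c_i'|\le4\eps$, and compare with \eqref{eq-upper}.
\end{proof}

\begin{theorem}[Linearization Theorem]\label{them-linearization}
Let $\class{F}$ be a compact family, $0<\eps<1$ and $K\ge1$. There is a compact family $\class{H}=\class{H}(\class{F},\eps,K)$ with the following property. For every finite set $S$, every $N$, and every $(\eps,K,\class{F})$-linear map $\varphi\colon Q_S\to[-1,1]^N$, there is a linear map $L=(L_n)\colon\R^S\to\R^N$ such that $\|L_n\|\le4$ for all $n$ and
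\[
|\pair{a}{\varphi(x)-Lx}|\le55\eps\|a\|_1+20K\|a\|_{\class{H}}\qquad(a\in\R^N,\ x\in Q_S).
\]
\end{theorem}

\begin{proof}
Put $\eta=\eps/K$ and let $\tau$ be the weight rule of Lemma~\ref{lemma-weights} for $\class{F}$ and $\eta$. For $\tau(s)>0$ let $\class{G}_s=\class{G}(\class{F},\eta\tau(s)^2)$ be the family of Proposition~\ref{prop-localization}. Let $\class{H}$ be the compact family which Lemma~\ref{lemma-gluing} builds from these. We claim that every chain $c$ satisfies
\begin{equation}\label{eq-dual}
\pair{c}{\varphi}\le4|\partial c|+55\eps|c|+20K|c|_{\class{H}} .
\end{equation}

Rescaling the vectors $a$, we may assume $|c|=1$. Let $w$ be the probability distribution on $[1,N]$ given by $w_n=\sum_{(a,x)\in c}|a_n|$. Define $m_1<m_2<\cdots$ recursively. As long as $\tau_i=\tau(m_1,\dots,m_{i-1})$ is positive, let $m_i$ be the least $m>m_{i-1}$ with $w((m_{i-1},m])\ge\tau_i$. If there is no such $m$, or if $\tau_i=0$, let $m_i=\max(m_{i-1},N)+1$. Let $r$ be the length of this sequence, and put
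\[
J_i=(m_{i-1},m_i)\quad(i\le r),\qquad H=\{m_1,\dots,m_r\}.
\]
Then $w(J_i)\le\tau_i$. Moreover $w$ is supported in $[1,m_r]$, since either $m_r>N$ or $w([1,m_r])\ge\sum_i\tau_i=1$.

Let $c_i$ be the chain of the pairs $(a\one_{J_i},x)$ with $(a,x)\in c$. Apply Proposition~\ref{prop-localization} to $c_i$ with $\delta=\eta\tau_i^2$. We get chains $c_i'$ and numbers $\xi_i=\eta\tau_i^2+|c_i|_{\class{G}_{(m_1,\dots,m_{i-1})}}$. By the definition of $\class{H}$, applied to each vector $a$ of $c$ separately,
\[
\Xi:=w(H)+\sum_i\xi_i\le\eta+|c|_{\class{H}} .
\]
Part (4) of the proposition gives
\[
\pair{c}{\varphi}\le w(H)+\sum_i\pair{c_i}{\varphi}\le\sum_i\pair{c_i'}{\varphi}+2|\partial c|+7\eps+10K\Xi .
\]
By part (1), the chains $c_i'$ satisfy the hypotheses of Lemma~\ref{lemma-merging}. By parts (1), (2) and (3) we have $\sum_ie(c_i')\le4\eps+2K\Xi$ and $\sum_i|\partial c_i'|\le2|\partial c|+6\Xi$. So the lemma yields
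\[
\sum_i\pair{c_i'}{\varphi}\le28\eps+2|\partial c|+10K\Xi .
\]
Altogether $\pair{c}{\varphi}\le4|\partial c|+35\eps+20K\Xi$. Since $K\eta=\eps$, this proves \eqref{eq-dual}.

Now put $q(a)=55\eps\|a\|_1+20K\|a\|_{\class{H}}$. The linear maps $L$ with $\|L_n\|\le4$ for all $n$ form a compact convex set. Suppose none of them satisfies all the inequalities $\pair{a}{\varphi(x)-Lx}\le q(a)$. Then none satisfies a certain finite collection of them. By the minimax theorem, some convex combination of these inequalities fails for every such $L$. Absorbing its coefficients into the vectors $a$, we get a chain $c$ with
\[
\pair{c}{\varphi}-\sum_nL_n(\partial_nc)>55\eps|c|+20K|c|_{\class{H}}
\]
for all such $L$. But the maximum of $\sum_nL_n(\partial_nc)$ is $4|\partial c|$, so this contradicts \eqref{eq-dual}. Finally, replacing $a$ by $-a$ gives the bound on the absolute value.
\end{proof}

\section{The construction of the space}\label{sec-space}

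Theorem~\ref{them-linearization} lets us halve the uniform part of an error, at the price of a larger compact family. We now define a norm which absorbs infinitely many such steps. Let $\class{F}_1$ be the family of sets with at most one element, and for $j\ge1$ put
\[
K_j=2201^{\,j-1},\qquad
\class{F}_{j+1}=\class{F}_j\cup\class{H}\bigl(\class{F}_j,\tfrac1{110},2^jK_j\bigr),\qquad
q_j(a)=2^{-j}\|a\|_1+K_j\|a\|_{\class{F}_j}.
\]

\begin{definition}\label{def-X}
We let $X$ be the completion of $c_{00}$ in the norm
\[
\|a\|_X=\inf\Bigl\{\sum_{j=1}^kq_j(a^j) : k\in\N,\ a^j\in c_{00},\ a=a^1+\dots+a^k\Bigr\},
\]
and we put $Y=X^*$.
\end{definition}

We have $\|a\|_\infty\le\|a\|_X\le\frac32\|a\|_1$. Each $q_j$ is monotone in $|a|$, so $(e_n)$ is a $1$-unconditional basis of $X$. We regard $Y$ as a space of sequences. Then $\|y\|_Y\le C$ if and only if $|\pair{a}{y}|\le Cq_j(a)$ for all $j$ and all $a\in c_{00}$.

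\begin{proposition}\label{prop-not L1}
$X$ is not an $\Lone$-space, $Y$ is not an $\Linf$-space, and $Y^{**}$ is not injective.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor-ptak}, for each $j$ there is a $u$ with $\|u\|_1=1$ and $K_j\|u\|_{\class{F}_j}\le2^{-j}$. Then $\|u\|_X\le2^{1-j}$. So the basis $(e_n)$, whose terms have norms between $1$ and $3/2$, is not equivalent to the unit vector basis of $\ell_1$. Now use (B) and (A).
\end{proof}

\begin{theorem}\label{them-cube}
Let $S$ be a finite set and $F\colon Q_S\to\R^{\N}$ a map. Assume that for each $a\in c_{00}$ the function $\pair{a}{F(\cdot)}$ is within uniform distance $\|a\|_X$ of a linear functional. Then there is a linear map $L\colon\R^S\to\R^{\N}$ such that $F(x)-Lx\in Y$ and $\|F(x)-Lx\|_Y\le990$ for all $x\in Q_S$.
\end{theorem}

\begin{proof}
We first work with the coordinates $n\le N$ only. Put $A=55$. We construct maps $\varphi^j\colon Q_S\to\R^N$ for $j\ge0$, each differing from $F$ by a linear map, such that
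\begin{equation}\label{eq-induction}
|\pair{a}{\varphi^j(x)}|\le A2^{-j}\|a\|_1+K_{j+1}\|a\|_{\class{F}_{j+1}}\qquad(a\in\R^N,\ x\in Q_S).
\end{equation}
Each coordinate of $F$ is within $3/2$ of a linear functional. Subtracting these functionals gives $\varphi^0$.

Suppose we have $\varphi^j$. Let $\psi$ be obtained by truncating each of its coordinates to $[-A2^{-j},A2^{-j}]$. Given $a$ and $x$, let $a'_n=|a_n|\operatorname{sign}\varphi^j_n(x)$ at the coordinates where truncation takes place, and $a_n'=0$ elsewhere. Then \eqref{eq-induction} gives
\begin{equation}\label{eq-truncation}
|\pair{a}{\varphi^j(x)-\psi(x)}|\le\pair{a'}{\varphi^j(x)}-A2^{-j}\|a'\|_1\le K_{j+1}\|a\|_{\class{F}_{j+1}} .
\end{equation}
By hypothesis, $\pair{a}{\varphi^j(\cdot)}$ is within $q_{j+1}(a)$ of a linear functional. So $\pair{a}{\psi(\cdot)}$ is within $2^{-j-1}\|a\|_1+2K_{j+1}\|a\|_{\class{F}_{j+1}}$ of one. This shows that $2^j\psi/A$ is $(\frac1{110},2^{j+1}K_{j+1},\class{F}_{j+1})$-linear. By Theorem~\ref{them-linearization} there is a linear map $L^j$ with $\|L^j_n\|\le4A2^{-j}$ and
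\[
|\pair{a}{\psi(x)-L^jx}|\le A2^{-j-1}\|a\|_1+2200K_{j+1}\|a\|_{\class{F}_{j+2}} .
\]
Adding \eqref{eq-truncation}, we see that $\varphi^{j+1}=\varphi^j-L^j$ satisfies \eqref{eq-induction} for $j+1$.

The series $\sum_jL^j$ converges, so $\varphi=\lim_j\varphi^j$ differs from $F$ by a linear map. Since $\varphi=\varphi^j-\sum_{i\ge j}L^i$, for every $j\ge0$ we have
\[
|\pair{a}{\varphi(x)}|\le9A2^{-j}\|a\|_1+K_{j+1}\|a\|_{\class{F}_{j+1}}\le990\,q_{j+1}(a).
\]

So for each $N$ we have a linear map which satisfies the required estimate on $\R^N$. In each fixed coordinate these maps are bounded independently of $N$. A coordinatewise cluster point as $N\to\infty$ is the desired $L$.
\end{proof}

\section{Twisted sums and vector measures}\label{sec-applications}

We now finish the proof of Theorem~\ref{them-main}. Part (1) is Proposition~\ref{prop-not L1}. The other parts follow from Theorem~\ref{them-cube} by compactness.

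\subsection{Trivial twisted sums}

The duality between $\Ext(Z,X^*)$ and $\Ext(X,Z^*)$ is known; see~\cite{JJY}. In our situation both can be read off from the following lemma.

\begin{lemma}\label{lemma-Linfty}
Let $Z$ be an $\class{L}_{\infty,\lambda}$-space and $F\colon Z\to\R^{\N}$ a homogeneous map. Assume that for each $a\in c_{00}$ there is a linear functional $f_a$ on $Z$, not necessarily continuous, with $|\pair{a}{F(z)}-f_a(z)|\le2\|a\|_X\|z\|$. Then there is a linear map $L\colon Z\to\R^{\N}$ such that
\[
|\pair{a}{F(z)-Lz}|\le1980\lambda\|a\|_X\|z\|\qquad(a\in c_{00},\ z\in Z).
\]
\end{lemma}

\begin{proof}
The space $Z$ is the directed union of finite dimensional subspaces $V$ admitting an isomorphism $T\colon\ell_\infty^S\to V$ with $\|T\|\le\lambda$ and $\|T^{-1}\|\le1$. Apply Theorem~\ref{them-cube} to $(2\lambda)^{-1}F\circ T$. By homogeneity we get a linear map $L_V$ on $V$ satisfying the stated inequality for $z\in V$. For fixed $z$ and $n$, the numbers $(L_Vz)_n$ are bounded. Take their limits along an ultrafilter refining the order filter on the subspaces $V$.
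\end{proof}

\begin{corollary}\label{cor-ext}
For every $\Linf$-space $Z$ we have $\Ext(Z,Y)=0$ and $\Ext(X,Z^*)=0$. In particular $\Ext(c_0,Y)=0$, $\Ext(X,\ell_1)=0$, and $\Ext(X,L_1(\mu))=0$ for every measure $\mu$.
\end{corollary}

\begin{proof}
In each of the two sequences below, let $B$ be a homogeneous section of the quotient map with $\|B(\cdot)\|\le2\|\cdot\|$, and let $\sigma$ be a linear section, not necessarily continuous.

Consider $0\to Y\to E\to Z\to0$, and put $F=B-\sigma\colon Z\to Y$. Each $a\in c_{00}$ is a functional on $Y$ of norm $\|a\|_X$. Extend it to $\tilde a\in E^*$ with the same norm. Then $\pair{a}{F(z)}=\tilde a(Bz)-\tilde a(\sigma z)$, so Lemma~\ref{lemma-Linfty} applies with $f_a=-\tilde a\sigma$. The resulting $L$ takes values in $Y$, and $\sigma+L=B-(F-L)$ is a bounded linear section.

Next consider $0\to Z^*\to E\to X\to0$, and put $\Omega=B-\sigma\colon X\to Z^*$. Extend each $z\in Z$, viewed as a functional on $Z^*$, to $\tilde z\in E^*$ with the same norm. We may do so homogeneously in $z$. Define $F(z)=(-\tilde z(\sigma e_n))_n$. Then
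\[
\pair{a}{F(z)}=\Omega(a)(z)-\tilde z(Ba)\qquad(a\in c_{00}),
\]
so Lemma~\ref{lemma-Linfty} applies with $f_a=\Omega(a)$. Put $\Lambda(a)(z)=\pair{a}{Lz}$. There is a constant $C$ with $|\Omega(a)(z)-\Lambda(a)(z)|\le C\|a\|_X\|z\|$. So $\Lambda$ is a linear map from $c_{00}$ to $Z^*$, and $\sigma+\Lambda=B-(\Omega-\Lambda)$ is bounded on $c_{00}$. It extends to a bounded linear section on $X$.

For the last statement, $\ell_1=c_0^*$, and $L_1(\mu)$ is complemented in the dual of the $\Linf$-space $L_1(\mu)^*$.
\end{proof}

In terms of operators, this says that neither extension into $L_1(\mu)$ nor lifting from $\Linf$-spaces detects complementation.

\begin{corollary}\label{cor-operators}
There is a closed subspace $W$ of $\ell_1$ whose annihilator $W^\perp$ is not complemented in $\ell_\infty$, and such that
\begin{enumerate}
\item every operator from $W$ to a space $L_1(\mu)$ extends to $\ell_1$,
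\item every operator from an $\Linf$-space to $\ell_\infty/W^\perp$ lifts to $\ell_\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $W$ be the kernel of a quotient map $\ell_1\to X$. Then $W^\perp\cong Y$ is not an $\Linf$-space, so it is not complemented in $\ell_\infty$. The pushout in (1) and the pullback in (2) split by Corollary~\ref{cor-ext}.
\end{proof}

\subsection{Stability of vector measures}

It is left to prove part (4) of Theorem~\ref{them-main}.

\begin{corollary}\label{cor-SVM}
For every algebra of sets $\class{A}$ and every $1$-additive $\nu\colon\class{A}\to Y$ there is a finitely additive $\mu\colon\class{A}\to Y$ with $\|\nu(A)-\mu(A)\|_Y\le90000$ for all $A\in\class{A}$. So $Y$ has the SVM property, and hence the $\omega_1$-SVM property, although $Y$ is not an $\Linf$-space and $Y^{**}$ is not injective.
\end{corollary}

\begin{proof}
First let $\class{A}$ be finite, and identify it with the power set of its set $S$ of atoms. For $x\in Q_S$ put
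\[
F(x)=\int_0^1\bigl(\nu(\{x>t\})-\nu(\{x<-t\})\bigr)\,dt .
\]
Then $F(\one_A)=\nu(A)$. If $a\in c_{00}$ and $\|a\|_X=1$, then $\pair{a}{\nu(\cdot)}$ is $1$-additive. By (C) it is within $45$ of a measure $\mu_a$ on $S$, and so $\pair{a}{F(x)}$ is within $90$ of $\int x\,d\mu_a$. Theorem~\ref{them-cube}, applied to $F/90$, gives a linear map $L$ with $\|F(x)-Lx\|_Y\le90000$ on $Q_S$. Take $\mu(A)=L\one_A$.

In general, take coordinatewise limits of these measures along an ultrafilter refining the order filter on the finite subalgebras of $\class{A}$. The limit is finitely additive, and the estimate survives because the unit ball of $Y$ is closed under coordinatewise limits.
\end{proof}

We end with two remarks on the scope of the method.

\begin{remark}
The geometry of the cube enters in exactly two places. In \eqref{eq-load} we estimate a martingale separately at each point of $S$, and in Lemma~\ref{lemma-merging} we superimpose points of small load. Some such input is necessary. If Theorem~\ref{them-cube} held uniformly for the unit balls of all finite dimensional spaces, then the proof of Corollary~\ref{cor-ext} would give $\Ext(Z,Y)=0$ for every Banach space $Z$, and $Y$ would be injective.
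\end{remark}

\begin{remark}
Kochanek also asks whether an infinite dimensional space with the $\omega_1$-SVM property must contain $c_0$, and whether $\Ext(c_0,Y)\ne0$ for every infinite dimensional reflexive space $Y$. Our construction does not address these two questions, and we leave them open.
\end{remark}

\end{document}
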